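\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\title{\Large\bfseries A Short Proof of Weak Approximate Spectral Synthesis\\ for Polynomially Bounded Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
Lin, Lu and Zu recently proved weak approximate spectral synthesis for spaces
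on the disc whose kernel is comparable to a radial kernel with hyponormal
contractive shift. We give a short proof based on Jensen's formula and Montel's
theorem. It uses neither radial symmetry nor hyponormality, and applies to
every reproducing kernel Hilbert space of holomorphic functions on the disc
that contains the constants and has a polynomially bounded shift. In
particular, it covers Bergman spaces with nonradial weights.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 47A15, 46E22; Secondary 30H15, 30H20.

\noindent\textbf{Keywords.}\quad
Weak approximate spectral synthesis, invariant subspace, Jensen's formula,
weighted Bergman space.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Outside the Hardy space, the invariant subspaces of the shift can seldom be
listed, and one tries instead to approximate them by subspaces determined by
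finitely many zeros. Let $\HH(K)\subset\operatorname{Hol}(\D)$ be a Hilbert
space with reproducing kernel $K$, put $K_\lambda=K(\cdot,\lambda)$, and
suppose that the shift $Sf=zf$ is bounded. Because
$S^*K_\lambda=\overline\lambda K_\lambda$, any finite family of kernels spans
an $S^*$-invariant subspace.

For a sequence of subspaces $E_n$, write
\[
 \liminf_{n\to\infty}E_n=\{x\in\HH(K):\dist(x,E_n)\to0\}.
\]
A problem of Nikol'skii \cite{Nikolskii} asks whether each closed
$S^*$-invariant subspace is the lower limit of finite-dimensional
$S^*$-invariant subspaces. When this is so, $\HH(K)$ is said to have the
\emph{weak approximate spectral synthesis property} \cite{Shimorin2000}.

The case of $H^2$ goes back to Douglas, Shapiro and Shields \cite{DSS}.
Shimorin settled the Bergman space \cite{Shimorin2000} and a class of radial
weights that includes $A^2_\alpha$ for $-1<\alpha\le1$ \cite{Shimorin2003}.
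Lin, Lu and Zu \cite[Theorems~1.1 and~1.2]{LLZ} then proved the property for
the radial kernels
\begin{equation}\label{eq:radial}
 k(z,\lambda)=\sum_{j=0}^\infty\frac{(z\overline\lambda)^j}{w_j},
 \qquad w_0=1,\quad w_j>0,
\end{equation}
whose shift is a hyponormal contraction, and for all kernels comparable to
these. For the Dirichlet space, which is not covered there or here, see Chen,
Fang and Guo \cite[Corollary~7.6]{CFG}.

We give a simpler proof of the theorems of \cite{LLZ}. Its only assumption on
the shift is \emph{polynomial boundedness}: for some constant $B$,
\begin{equation}\label{eq:pb}
 af\in\HH(K)\quad\text{and}\quad\norm{af}\le B\norm a_\infty\norm f
 \qquad(a\in\mathbb C[z],\ f\in\HH(K)),
\end{equation}
where $\norm a_\infty=\sup_\D|a|$.

\begin{theorem}\label{thm:general}
Let $\HH(K)\subset\operatorname{Hol}(\D)$ be a reproducing kernel Hilbert
space that contains the constants and satisfies \eqref{eq:pb}. For every closed
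$S^*$-invariant subspace $N$ there are finite sets $A_n\subset\D$ such that
\[
 N=\liminf_{n\to\infty}\operatorname{span}\{K_\lambda:\lambda\in A_n\}.
\]
\end{theorem}

Write $k\preceq K$ if the kernel $K-k$ is positive semidefinite. The next
statement is \cite[Theorem~1.2]{LLZ} with the hyponormality assumption removed.
The choice $K=k$ gives \cite[Theorem~1.1]{LLZ}.

\begin{theorem}\label{thm:main}
Let $k$ be a kernel on $\D$ of the form \eqref{eq:radial} whose shift is a
contraction. Let $\HH(K)\subset\operatorname{Hol}(\D)$ have a kernel satisfying
$c\,k\preceq K\preceq C\,k$, where $0<c\le C<\infty$. Then the shift on
$\HH(K)$ is bounded and the conclusion of Theorem~\ref{thm:general} holds. In
particular, $\HH(K)$ has the weak approximate spectral synthesis property.
\end{theorem}

For a finite positive Borel measure $\mu$ on $\D$, let $A^2(\mu)$ consist of
the holomorphic functions in $L^2(\mu)$. Case (i) below is
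\cite[Corollary~1.4]{LLZ}, while case (ii) requires no symmetry.

\begin{corollary}\label{cor:bergman}
The space $A^2(\mu)$ has the weak approximate spectral synthesis property
whenever it is a reproducing kernel Hilbert space on $\D$. This is the case if
\begin{itemize}
\item[\rm(i)] $\mu$ is rotation invariant and $\mu(\{|z|>r\})>0$ for all
$r<1$, or
\item[\rm(ii)] $d\mu=\omega\,dA$, with $\omega$ positive, continuous and
integrable on $\D$.
\end{itemize}
\end{corollary}

The outline of our proof comes from \cite{LLZ}. One adds to a function of
$N^\perp$ a bounded term that vanishes to high order at the origin, together
with a small constant that makes the zeros simple. One then studies weak
limits of functions vanishing at those zeros by dividing them by the perturbed
function. In \cite{LLZ} the perturbed function is a polynomial, the added term
is a normalized monomial, and the quotients are estimated in Hilbert norm.
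That route requires asymptotics for logarithmically convex weights, a lower
bound for multiplication operators, and generators that multiply $H^2$ into
the space. It also uses a reduction to cyclic subspaces through Shimorin's
selection lemma \cite[Lemma~1]{Shimorin2000}, and a separate appeal to
\cite{DSS} when $w_j\not\to0$.

The new point is to choose the added term so that it nearly maximizes a
logarithmic mean on one circle. Jensen's formula then bounds the logarithmic
means of all the quotients at once. This weaker estimate suffices, and it makes
each of the steps just listed unnecessary. The zero sets obtained are less
explicit than those of \cite{LLZ}. Our estimate is in the spirit of the
factorization theorems of Nikishin and Maurey \cite{Nikishin,Maurey}, which
also find one denominator for a whole family of functions, but we do not use
them. The passage from logarithmic means to bounded functions is the classical
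argument of F. and R. Nevanlinna \cite[Chapter~2]{Duren}.

Section~\ref{sec:prelim} recalls some standard facts, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:general}. The other two
statements are deduced in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\HH=\HH(K)$ satisfies the hypotheses of
Theorem~\ref{thm:general}. The kernels at a countable dense set of points span
a dense subspace. Hence $\HH$ is separable, and a bounded sequence in $\HH$
that converges pointwise converges weakly to the same limit. By the uniform
boundedness principle, $\norm{K_\lambda}$ is bounded on compact subsets of
$\D$. The following consequence of \eqref{eq:pb} is well known.

\begin{lemma}\label{lem:mult}
If $M\subset\HH$ is a closed $S$-invariant subspace, $f\in M$ and
$b\in H^\infty$, then $bf\in M$ and $\norm{bf}\le B\norm b_\infty\norm f$.
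\end{lemma}

\begin{proof}
The Fej\'er means $a_j$ of $b$ are polynomials with
$\norm{a_j}_\infty\le\norm b_\infty$ and $a_j\to b$ pointwise. So the functions
$a_jf\in M$ have norm at most $B\norm b_\infty\norm f$ and converge weakly to
$bf$.
\end{proof}

Let $m$ be normalized arc length on $\T=\partial\D$. For a function $u$
continuous on the circle $|z|=r$, put
\[
 L_r(u)=\int_\T\log|u(r\zeta)|\,dm(\zeta)\in[-\infty,\infty).
\]
Jensen's formula gives
$\int_\T\log|\alpha+\eta\beta|\,dm(\eta)=\log\max\{|\alpha|,|\beta|\}$ for
$\alpha,\beta\in\mathbb C$. By Fubini's theorem, applied to an integrand that
is bounded above,
\begin{equation}\label{eq:jensen}
 \int_\T L_r(u+\eta v)\,dm(\eta)=L_r\bigl(\max\{|u|,|v|\}\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

\subsection{A Uniform Estimate for Quotients}

\begin{proposition}\label{prop:quotient}
Let $f\in\HH$, $n\ge1$ and $r=e^{-1/n}$. There are $\delta\in\mathbb C$ and
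$\varphi\in\HH$, with $|\delta|<1/n$ and $\norm\varphi\le5$, such that
$p=f+\delta+z^n\varphi$ has only simple zeros in $\D$ and
\begin{equation}\label{eq:quotient}
 \int_\T\log^+\left|\frac{g(r\zeta)}{p(r\zeta)}\right|dm(\zeta)
 \le e\norm g+\frac1n\qquad(g\in\HH).
\end{equation}
\end{proposition}

\begin{proof}
Consider
\[
 F(\delta,\varphi)=L_r(f+\delta+z^n\varphi)-\norm\varphi,
 \qquad|\delta|<1/n,\quad\varphi\in\HH.
\]
Point evaluations are uniformly bounded on $|z|=r$, so the first term is at
most $\log(1+\norm\varphi)$ plus a constant. Thus $F$ is bounded above, and it
is not identically $-\infty$. Take any pair with
$F(\delta,\varphi)>\sup F-1/n$, and let $p=f+\delta+z^n\varphi$. Then $L_r(p)$
is finite and
\begin{equation}\label{eq:extremal}
 L_r(f+\delta+z^n\psi)\le L_r(p)+\norm\psi-\norm\varphi+\frac1n
 \qquad(\psi\in\HH).
\end{equation}

Put $\psi=\varphi+\eta eg$ in \eqref{eq:extremal} and average over $\eta\in\T$
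using \eqref{eq:jensen}. Since $|ez^n|=1$ on the circle $|z|=r$, we get
\[
 L_r\bigl(\max\{|p|,|g|\}\bigr)\le L_r(p)+e\norm g+\frac1n,
\]
which is \eqref{eq:quotient}. Next put $\psi=\eta\varphi/2$ and average again.
Since $|p|\le3\max\{|f+\delta|,|z^n\varphi|/2\}$, we get
\[
 L_r(p)-\log3\le L_r(p)-\frac{\norm\varphi}2+\frac1n,
\]
so $\norm\varphi\le2\log3+2<5$.

It remains to arrange simple zeros. The critical values of $p$ form a countable
set, so there is $\rho\in(0,1/n-|\delta|)$ that is not the modulus of any of
them. By \eqref{eq:jensen}, $L_r(p+\eta\rho)\ge L_r(p)$ for some $\eta\in\T$.
Replacing $\delta$ by $\delta+\eta\rho$ does not decrease $F$, so both
estimates hold for the new pair, and $p+\eta\rho$ has no multiple zero.
\end{proof}

\subsection{From the Estimate to Invariant Subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The subspace $M=N^\perp$ is $S$-invariant. Let $(f_n)$ run through a countable
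dense subset of the closed unit ball of $M$, taking each value infinitely
often. Put $r_n=e^{-1/n}$, let $p_n=f_n+\delta_n+z^n\varphi_n$ be given by
Proposition~\ref{prop:quotient}, and set
\[
 A_n=\{\lambda:|\lambda|\le r_n,\ p_n(\lambda)=0\},\qquad
 E_n=\operatorname{span}\{K_\lambda:\lambda\in A_n\}.
\]
Each $A_n$ is finite. The sequence $p_n-f_n=\delta_n+z^n\varphi_n$ is bounded
in $\HH$ by \eqref{eq:pb} and tends to zero pointwise, so it tends to zero
weakly.

Suppose that $x\in\liminf E_n$. Since $p_n\perp E_n$, we have
$|\ip{p_n}x|\le\norm{p_n}\dist(x,E_n)\to0$, and hence $\ip{f_n}x\to0$. Every
$f_n$ recurs infinitely often, so $x\perp M$, that is, $x\in N$.

Conversely, let $x\in N$ with $\norm x\le1$, and let $g_n$ be the projection of
$x$ onto $E_n^\perp$. Then $\norm{g_n}\le1$ and $\dist(x,E_n)^2=\ip{g_n}x$. By
weak compactness, it suffices to show that the weak limit $g$ of any weakly
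convergent subsequence of $(g_n)$ lies in $M$. We work along such a
subsequence, refined so that $f_n$ converges weakly to some $f\in M$. Then
$g_n\to g$ and $p_n\to f$ pointwise.

As $g_n$ vanishes on $A_n$ and the zeros of $p_n$ are simple, $q_n=g_n/p_n$ is
holomorphic near the closed disc $|z|\le r_n$. Fix $t>0$ and define
\[
 h_n(z)=\exp\left(-\int_\T\frac{r_n\zeta+z}{r_n\zeta-z}
 \log^+|tq_n(r_n\zeta)|\,dm(\zeta)\right),\qquad|z|<r_n.
\]
The subharmonic function $\log^+|tq_n|$ is dominated by its Poisson integral
$-\log|h_n|$. Together with \eqref{eq:quotient}, applied to $tg_n$, this gives
\[
 |h_n|\le1,\qquad|h_nq_n|\le1/t,\qquad h_n(0)\ge\exp(-et-1/n).
\]
Since $r_n\to1$, Montel's theorem provides a further subsequence along which
$h_n$ and $h_nq_n$ converge locally uniformly in $\D$ to functions
$H_t,b_t\in H^\infty$, with $|H_t|\le1$ and $H_t(0)\ge\exp(-et)$. Passing to
the limit in $h_ng_n=(h_nq_n)p_n$ and using Lemma~\ref{lem:mult}, we obtain
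\[
 H_t\,g=b_t\,f\in M.
\]
Now let $t\to0$. Then $H_t(0)\to1$, so $H_t\to1$ pointwise by Montel's theorem
and the maximum principle. Also $\norm{H_tg}\le B\norm g$, by
Lemma~\ref{lem:mult} applied to the subspace $\HH$. Hence $H_tg\to g$ weakly,
and $g\in M$.
\end{proof}

\section{Kernel comparison and applications}\label{sec:applications}

\subsection{Kernel Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Von Neumann's inequality \cite{vonNeumann} states that
$\norm{a(T)}\le\norm a_\infty$ for every Hilbert space contraction $T$ and
every polynomial $a$. So $\HH(k)$ satisfies \eqref{eq:pb} with $B=1$, and it
contains $1=k(\cdot,0)$. By Aronszajn's inclusion theorem
\cite[Part~I, \S7]{Aronszajn}, the relation $c\,k\preceq K\preceq C\,k$ implies
that $\HH(K)$ and $\HH(k)$ consist of the same functions and that
\[
 \sqrt c\,\norm f_{\HH(K)}\le\norm f_{\HH(k)}\le\sqrt C\,\norm f_{\HH(K)}.
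\]
Thus $\HH(K)$ contains the constants and satisfies \eqref{eq:pb} with
$B=\sqrt{C/c}$. Its shift is therefore bounded, and Theorem~\ref{thm:general}
applies.
\end{proof}

Our approximating subspaces are spanned by kernels at distinct points. This is
the form of the theorem used in \cite[Corollaries~1.5 and~4.1]{LLZ} to treat
logarithmic Hardy operators and operators similar to $S^*$, so those deductions
apply unchanged.

\subsection{Weighted Bergman Spaces}

\begin{proof}[Proof of Corollary~\ref{cor:bergman}]
The space $A^2(\mu)$ contains the constants and satisfies \eqref{eq:pb} with
$B=1$, so the first assertion follows from Theorem~\ref{thm:general}. In case
(i), $\norm{\sum a_jz^j}^2=\sum|a_j|^2w_j$, where
\[
 w_j=\int_\D|z|^{2j}\,d\mu\ge r^{2j}\mu(\{|z|>r\})\qquad(0<r<1).
\]
Hence $\sum|z|^{2j}/w_j$ converges locally uniformly in $\D$. In case (ii),
$\omega$ is bounded below on compact sets, and $|f|^2$ has the sub-mean value
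property. In both cases the norm dominates a multiple of the supremum on each
compact set. Point evaluations are therefore bounded, and Fatou's lemma gives
completeness.
\end{proof}

\end{document}
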